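\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathds 1}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Compound Poisson process approximation\\ for determinantal processes without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exceedances of local statistics of an arbitrary stationary determinantal point process are close to a Poisson cluster process in total variation. No decay or smoothness of the kernel is assumed. The proof rests on a signed coupling of two determinantal processes whose kernels differ by an operator of rank one. This article (i) proves a decoupling inequality for rare events of general determinantal processes, (ii) deduces a compound Poisson approximation with a polynomial rate, which applies to every characteristic of the Delaunay cells at every threshold, and (iii) finds the limit laws of the largest nearest-neighbor distances and of the smallest Delaunay angles. The extremal index of the angles is expressed by Fredholm determinants.
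\end{abstract}
\maketitle

\section{Introduction}

Many extreme value problems in Stochastic Geometry have the following form. A point process $\xi$ is observed in a window $W_n\subset\R^d$ of volume $n$, and one studies the point process
\begin{equation}\label{eq:intro}
\Xi_n=\sum_{\xx}\one\{z(\xx)\in W_n\}\,g_n(\xx,\xi)\,\delta_{\xx}.
\end{equation}
The sum runs over tuples of points of $\xi$, the point $z(\xx)$ is a center of $\xx$, and $g_n$ is the indicator of a rare local event. For instance, $\xx$ may be a point far from all others, or the vertex set of a badly shaped Delaunay simplex. One expects $\Xi_n$ to be approximately Poisson, or compound Poisson if exceedances come in groups. For Poisson input we refer to \cite{BSY22,C14,CR18}, and for Gibbs input in a subcritical regime to \cite{LO23,HOS26}. Chenavier and Otto \cite{CO23} proved Poisson and compound Poisson approximations, in a Wasserstein distance, for all processes whose $\beta$-mixing coefficients decay exponentially in the sense of \cite{CX22}. They point out that stronger distances call for a Palm coupling, which is rarely available.

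Determinantal processes are the standard models of repulsive point patterns \cite{HKPV09,LMR15}. The results of \cite{CO23} apply to them only if the kernel decays exponentially. This excludes the sine process and the free Fermi gases in higher dimensions, whose correlations decay polynomially. Otto \cite{O24} obtained a Poisson approximation from couplings and negative association, with an error that is small for quickly decaying kernels. The other results known to us each treat one statistic. Smallest spacings on the line are studied in \cite{S05}, extreme gaps of unitary ensembles in \cite{BB13,FW18,Ch26}, and the largest nearest-neighbor distance of Ginibre eigenvalues in \cite{LoO25,M26}.

In this paper we remove the decay assumption altogether. Suppose that an exceedance is witnessed by at most $m$ points and by the absence of further points in a set of radius $r$. Theorem \ref{th:main} states that, for \emph{every} stationary determinantal process, the clusters of exceedances are within total variation distance
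\[
C(1+\lambda_n)^2\,n^{-1/(200dm)}
\]
of a Poisson process, as long as $m(r+\log\log n)\le c\log n$. Here $\lambda_n$ is the mean number of exceedances. There is no monotonicity or anti-clustering hypothesis. For $d\ge2$, the theorem covers all characteristics of Delaunay cells at all thresholds (Corollary \ref{cor:del}). We then solve, for determinantal input, the two problems considered in \cite{CO23}: largest nearest-neighbor distances and smallest Delaunay angles. The exponent above is not optimized, and statistics with $mr$ of larger order than $\log n$ are in general not covered.

The proof starts from a known fact: conditioning a determinantal process on what happens in a bounded region changes only a few points elsewhere \cite{G10,PP14,MO21}. These points may be arbitrarily far away. The monotone couplings that express this fact are not explicit, so they do not tell us whether the changed points create or destroy other exceedances. We replace them by an explicit \emph{signed} coupling (Lemma \ref{lem:signed}), suggested by the exterior algebra description of determinantal measures in \cite{L03}. Its density is bounded by a geometric mean of the densities of the two processes, and this bound takes the place of mixing. As in \cite{BB13,FW18}, we compare void probabilities through bounds on a resolvent. We obtain those bounds from an uncertainty principle.

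Section \ref{sec:prelim} collects notation and contains the signed coupling and the decoupling inequality, neither of which uses stationarity. Section \ref{sec:main} treats stationary processes. The two examples are in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions on point processes}

\subsubsection{Point processes}
Simple point processes are identified with random sets. We write $|A|$ for the volume of a Borel set, $\#\sigma$ for the cardinality of a finite set, $B_r(x)$ for a closed ball, and $B_r=B_r(o)$. The law of $Y$ is $\cL(Y)$, and $\Po(\mu)$ is the law of the Poisson process with intensity measure $\mu$. We have $\dtv(\Po(\mu),\Po(\mu'))\le\|\mu-\mu'\|$, where $\|\cdot\|$ is the variation norm.

A \emph{Poisson cluster process} is the union of the atoms of a Poisson process whose atoms are finite sets. If $\zeta_i$ are independent with laws $\Po(\pi_i)$, the law of $\sum_i i\zeta_i$ is the compound Poisson law $\mathsf{CP}(\pi_1,\pi_2,\dots)$.

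On the finite subsets of a bounded set $X$ we use the measure $\dd\sigma=\sum_{\ell\ge0}\frac1{\ell!}\dd x_1\cdots\dd x_\ell$. It satisfies
\begin{equation}\label{eq:mecke}
\int\sum_{y\in\tau}G(\tau\setminus y,y)\,\dd\tau=\int_X\int G(\sigma,y)\,\dd\sigma\,\dd y .
\end{equation}

\subsubsection{Determinantal processes}
Let $K$ be a continuous Hermitian kernel whose integral operator satisfies $0\le K\le1$. The determinantal process $\xi$ with kernel $K$ has correlation functions $\rho(\xx)=\det(K(x_a,x_b))_{a,b}$. We write $K_S$ for the compression of $K$ to $L^2(S)$. The following facts are standard \cite{HKPV09,ST03,L14}; for (D3) see also \cite{G10}.
\begin{itemize}
\item[(D1)] $\PP(\xi(S)=0)=\det(1-K_S)\le e^{-\tr K_S}$. Fischer's inequality gives $\rho(\xx\cup\yy)\le\rho(\xx)\rho(\yy)$, and $\det(1-K_{S\cup S'})\le\det(1-K_S)\det(1-K_{S'})$ for disjoint $S,S'$.
\item[(D2)] $\xi(S)$ is a sum of independent Bernoulli variables. Hence $\PP(\xi(S)>k)\le2^{-k}$ if $k\ge6\E\xi(S)$.
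\item[(D3)] If $K'\le K$, the two processes can be coupled so that $\xi'\subset\xi$. Their restrictions to $S$ are therefore within total variation distance $\tr(K-K')_S$.
\item[(D4)] The reduced Palm version of $\xi$ at $\xx$ is determinantal. Its kernel $K^\xx$ is the Schur complement of the matrix $(K(x_a,x_b))$ in $K$. The operator $K^\xx-K^{\xx\cup y}$ is positive of rank at most one, and $\rho(\xx\cup y)=\rho(\xx)K^\xx(y,y)$.
\end{itemize}

By a \emph{stationary determinantal process} we mean one with kernel
\[
K(x,y)=\int_{\R^d}e^{2\pi i\langle x-y,t\rangle}f(t)\,\dd t,\qquad 0\le f\le1,\qquad \gamma:=\int f\in(0,\infty),
\]
where $f$ is any measurable function. The sine process and the Fermi gases arise when $f$ is an indicator. We also consider the Ginibre process on $\mathbb C=\R^2$, with $K(x,y)=\pi^{-1}e^{x\bar y-|x|^2/2-|y|^2/2}$ and $\gamma=1/\pi$. Translations conjugate this kernel by a phase, so its law is translation invariant. In both cases (D1) and (D4) give
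\begin{equation}\label{eq:void}
\det(1-K^\xx_S)\le e^{\#\xx-\gamma|S|}.
\end{equation}

\subsubsection{Conditioning}
Fix a bounded Borel set $W$ with $\|K_W\|<1$, and let $L=K_W(1-K_W)^{-1}$. For a finite set $\tau$, write $L_\tau$ for the matrix $(L(x,y))_{x,y\in\tau}$. The process $\xi\cap W$ has density
\[
\varphi(\tau)=\det(1-K_W)\det L_\tau
\]
with respect to $\dd\tau$, see \cite{ST03}.

Let $S\subset W$. Call a finite set $\sigma\subset S$ \emph{admissible} if $\det L_\sigma>0$. Almost surely $\xi\cap S$ is admissible, and subsets of admissible sets are admissible. Let $\PP^{S,\sigma}$ be the conditional law of $\xi\cap(W\setminus S)$ given $\xi\cap S=\sigma$. Its density is proportional to $\det(L^\sigma)_\tau$, where $L^\sigma$ is the Schur complement of $L_\sigma$ in $L$, restricted to $W\setminus S$. Thus $\PP^{S,\sigma}$ is determinantal with kernel $K^{S,\sigma}=1-(1+L^\sigma)^{-1}$, of norm less than one. Adding a point to $\sigma$ lowers $L^\sigma$ by a positive operator of rank at most one. Hence
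\begin{equation}\label{eq:rankone}
K^{S,\sigma}-K^{S,\sigma\cup y}=gg^*\qquad\text{for some $g$ with }\|g\|_2\le1 .
\end{equation}

For $U\subset W\setminus S$, put
\[
\delta^S_U(\sigma)=\tr(K^{S,\emptyset}-K^{S,\sigma})_U,\qquad \bar\delta^S_U=\E\,\delta^S_U(\xi\cap S).
\]
The first quantity increases with $\sigma$, is additive in $U$, and is at most $\#\sigma$. The law of $\xi\cap U$ is a mixture of the laws $\PP^{S,\sigma'}|_U$. Comparing each of them with $\PP^{S,\emptyset}$ by (D3), we get
\begin{equation}\label{eq:localtv}
\dtv\big(\PP^{S,\sigma}|_U,\ \cL(\xi\cap U)\big)\le\delta^S_U(\sigma)+\bar\delta^S_U .
\end{equation}

\subsubsection{Exceedances}
Fix $m\ge1$, and let $\cC$ be a Borel set of ordered tuples of between $1$ and $m$ distinct points. Assign measurably to each $\xx\in\cC$ a compact set $S(\xx)$ containing the points of $\xx$. We call $\xx\in\cC$ an \emph{exceedance} of a configuration $\omega$ if $\omega\cap S(\xx)$ is exactly the set of points of $\xx$. By (D4), the exceedances of $\xi$ have intensity measure
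\[
\nu(\dd\xx)=\nu(\xx)\,\dd\xx,\qquad\nu(\xx)=\one_{\cC}(\xx)\,\rho(\xx)\det(1-K^\xx_{S(\xx)}).
\]
If $S(\xx)\subset W$, the Palm law of $\xi\cap(W\setminus S(\xx))$ at the exceedance $\xx$ is $\PP^{S(\xx),\xx}$.

Let $\Lambda\ge1$ be an upper bound for $\|(1-K_{S(\xx)})^{-1}\|$ over $\xx\in\cC$. For $S=S(\xx)$ we have
\begin{equation}\label{eq:addpts}
\det(1-K^\xx_S)\le\det(1-K^{\xx\cup\yy}_S)\le\Lambda^{\#\yy}\det(1-K^\xx_S).
\end{equation}
Indeed, $(1-K_S^\xx)^{-1/2}(1-K_S^{\xx\cup\yy})(1-K_S^\xx)^{-1/2}$ lies between $1$ and $\Lambda$, and it differs from the identity by an operator of rank at most $\#\yy$. Together with (D1), this bounds the joint intensity of two exceedances $\xx,\yy$ with $S(\xx)\cap S(\yy)=\emptyset$:
\begin{equation}\label{eq:pair}
\rho(\xx\cup\yy)\det\big(1-K^{\xx\cup\yy}_{S(\xx)\cup S(\yy)}\big)\le\Lambda^{2m}\nu(\xx)\nu(\yy).
\end{equation}

\subsection{Technical results}

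\subsubsection{A signed coupling}

\begin{lem}\label{lem:signed}
Let $K^-\ge0$ and $K^+=K^-+gg^*$ be bounded continuous kernels on a bounded Borel set $X$, with $\|K^+\|<1$. Let $\varphi^\pm$ and $\E^\pm$ denote the densities and expectations of the corresponding determinantal processes. For every bounded measurable $F$,
\[
|\E^+F-\E^-F|\le\int_X\int|g(y)|\;|F(\sigma\cup y)-F(\sigma)|\,\sqrt{\varphi^+(\sigma\cup y)\,\varphi^-(\sigma)}\;\dd\sigma\,\dd y .
\]
\end{lem}

\begin{proof}
Put $L=K^-(1-K^-)^{-1}$, $Z=\det(1-K^-)$, $w=(1-K^-)^{-1}g=g+Lg$ and $a=\int\bar gw\in[0,1)$. Then
\[
\det(1-K^+)=(1-a)Z,\qquad K^+(1-K^+)^{-1}=L+\frac{ww^*}{1-a}.
\]
Let $\adj L_\tau$ be the adjugate matrix, which is positive semidefinite, and let $w_\tau,g_\tau$ be the vectors of values on $\tau$. We obtain
\begin{equation}\label{eq:dens}
\varphi^-(\tau)=Z\det L_\tau,\qquad\varphi^+(\tau)=Z\big((1-a)\det L_\tau+w_\tau^*(\adj L_\tau)w_\tau\big).
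\end{equation}

For $\tau=\sigma\cup y$, define
\[
\mu(\sigma,y):=Z\,\overline{g(y)}\,\big((\adj L_\tau)w_\tau\big)_y=Z\,\overline{g(y)}\,\big(w(y)\det L_\sigma-L(y,\sigma)(\adj L_\sigma)w_\sigma\big).
\]
The two expressions agree by Cramer's rule. Apply the Cauchy--Schwarz inequality for the form $\adj L_\tau$, whose $(y,y)$ entry is $\det L_\sigma$. By \eqref{eq:dens},
\begin{equation}\label{eq:geom}
|\mu(\sigma,y)|^2\le|g(y)|^2\,\varphi^-(\sigma)\,\varphi^+(\sigma\cup y).
\end{equation}
In particular $\mu$ is integrable.

The first expression for $\mu$ gives
\[
\sum_{y\in\sigma}\mu(\sigma\setminus y,y)=Z\,g_\sigma^*(\adj L_\sigma)w_\sigma .
\]
The second, together with $Lg=w-g$, gives
\[
\int_X\mu(\sigma,y)\,\dd y=Z\big(a\det L_\sigma-(w_\sigma-g_\sigma)^*(\adj L_\sigma)w_\sigma\big).
\]
By \eqref{eq:dens}, the difference of the last two displays is $\varphi^+(\sigma)-\varphi^-(\sigma)$. So \eqref{eq:mecke} yields
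\[
\E^+F-\E^-F=\int_X\int\big(F(\sigma\cup y)-F(\sigma)\big)\mu(\sigma,y)\,\dd\sigma\,\dd y,
\]
and \eqref{eq:geom} finishes the proof.
\end{proof}

\subsubsection{A general decoupling inequality}
Let $U_1,\dots,U_N$ be disjoint Borel subsets of $W$, called \emph{blocks}. Assume that each set $S(\xx)$, $\xx\in\cC$, lies in one block. Let $Y_i$ be the set of exceedances with $S(\xx)\subset U_i$, and let $\nu_i$ be its intensity measure. Put
\[
p_i=\E\,\#Y_i,\qquad p=\max_ip_i,\qquad\lambda=\sum_ip_i,
\]
and
\[
q=\operatorname*{ess\,sup}_{y\in W}\ \PP\big(y\text{ is a point of an exceedance of }\xi\cup\{y\}\big).
\]

\begin{prop}\label{pr:dec}
Let $k\ge m$ be an integer with $k\ge6\E\xi(U_i)$ for all $i$. There is an absolute constant $C$ such that
\[
\dtv\Big(\cL(Y_1,\dots,Y_N),\ \bigotimes_{i=1}^N\cL(Y_i)\Big)\le C\Big(\lambda(1+\lambda)\,k^4\,(q+\Lambda^{2m}p)^{1/3}+N2^{-k}\Big).
\]
\end{prop}

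The distances between the blocks do not enter, and neither does the decay of $K$. The term $q$ cannot be omitted. If $K$ has rank one and every point is an exceedance, then $p$ can be arbitrarily small, yet two exceedances never occur together.

\begin{proof}
Put $\eta=\Lambda^{2m}p$. The left-hand side is at most $2\lambda$, so we may assume $\eta>0$ and $q+\eta\le1$. Redefine $Y_i$ to be empty when $\xi(U_i)>k$. By (D2), this changes the left-hand side by at most $2N2^{-k}$. The quantities $\nu_i$, $p_i$ and $\lambda$ keep their original meaning. Let $A_i=\{Y_i\ne\emptyset\}$, which depends only on $\xi\cap U_i$. Set
\[
\vt=\eta^{2/3},\qquad\bar q=q+2k\eta+2\vt,\qquad\eps=\sqrt{(k+1)\bar q}.
\]

\emph{Step 1: local estimates.} By \eqref{eq:pair}, for $i\ne j$ and $\nu_j$-almost every $\xx$,
\begin{equation}\label{eq:eta}
\PP^{S(\xx),\xx}(A_i)\le\eta,\qquad\text{and hence}\qquad\PP(A_i\cap A_j)\le p_j\eta .
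\end{equation}

An exceedance of $\xi\cup y$ either contains $y$ or is an exceedance of $\xi$. An exceedance $\xx$ of $\xi\setminus y$ either is an exceedance of $\xi$ or satisfies $\xi\cap S(\xx)=\xx\cup y$. By (D1) and \eqref{eq:addpts}, the mean number of pairs $(\xx,y)$ of the latter kind in $U_j$ is at most $\Lambda p_j\tr K_{U_j}$. Therefore, for almost every $y\in U_j$,
\begin{equation}\label{eq:tol}
\PP(\xi\cup y\in A_j)\le q+p,\qquad\PP(\exists\,y'\in\xi\cap U_j:\ \xi\setminus y'\in A_j)\le2k\eta .
\end{equation}

\emph{Step 2: light blocks.} Let $S\subset U_i$. For admissible $\sigma\subset S$ with $\#\sigma\le k$, define the sets of \emph{heavy} blocks
\[
H^S(\sigma)=\{j\ne i:\delta^S_{U_j}(\sigma)>\vt\},\qquad\bar H^S=\{j\ne i:\bar\delta^S_{U_j}>\vt\}.
\]
If $\#\sigma>k$, put $H^S(\sigma)=\emptyset$. Each of these sets has at most $k/\vt$ elements.

Take admissible $\sigma,\sigma'\subset S$ with at most $k$ points each. Let $J$ be a set of indices that avoids $i$, $H^S(\sigma)$, $H^S(\sigma')$ and $\bar H^S$. For $j\in J$, let $D_j\subset A_j$ be an event depending only on $\xi\cap U_j$. We claim that
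\begin{equation}\label{eq:chain1}
\Big(\sum_{j\in J}\PP^{S,\sigma}(D_j)\Big)^{1/2}\le\Big(\sum_{j\in J}\PP^{S,\sigma'}(D_j)\Big)^{1/2}+2k\eps .
\end{equation}
We also claim that the laws of $(Y_j)_{j\in J}$ under $\PP^{S,\sigma}$ and $\PP^{S,\sigma'}$ are within total variation distance
\begin{equation}\label{eq:chain2}
4k\eps\Big(\sum_{j\in J}\PP^{S,\sigma'}(A_j)\Big)^{1/2}+8k^2\eps^2 .
\end{equation}

To see this, pass from $\sigma'$ to $\emptyset$ and then to $\sigma$, one point at a time. This takes at most $2k$ steps. By \eqref{eq:rankone}, each step compares two laws $\PP^\pm$ as in Lemma \ref{lem:signed}, with $\|g\|_2\le1$. By \eqref{eq:localtv}, both are within distance $2\vt$ of $\cL(\xi)$ on each block $U_j$, $j\in J$. So under $\PP^\pm$ the two probabilities in \eqref{eq:tol} are at most $\bar q$.

Let $F$ be either $\sum_{j\in J}\one_{D_j}$, or a function of $(Y_j)_{j\in J}$ with values in $[0,1]$. In the second case take $D_j=A_j$. Adding a point outside $\bigcup_{j\in J}U_j$ does not change $F$. For $y\in U_j$ with $j\in J$,
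\[
|F(\tau\cup y)-F(\tau)|\le\one\{\tau\cup y\in D_j\}+\one\{\tau\in D_j\}.
\]
Insert this into Lemma \ref{lem:signed}, and put $g_j=\int_{U_j}|g|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:mecke}, the first indicator contributes at most
\[
\Big(\E^+[\xi(U_j)\one_{D_j}]\int_{U_j}|g(y)|^2\,\PP^-(\xi\cup y\in D_j)\,\dd y\Big)^{1/2}\le\big(k\,\PP^+(D_j)\,\bar q\,g_j\big)^{1/2}.
\]
The second contributes at most
\[
\Big(g_j\,\PP^-(D_j)\ \E^+\#\{y\in\xi\cap U_j:\xi\setminus y\in D_j\}\Big)^{1/2}\le\big(g_j\,\PP^-(D_j)\,(k+1)\bar q\big)^{1/2}.
\]
Let $\lambda^\pm=\sum_{j\in J}\PP^\pm(D_j)$. Since $\sum_jg_j\le1$, summing over $j$ gives
\begin{equation}\label{eq:onestep}
|\E^+F-\E^-F|\le\eps\big(\sqrt{\lambda^+}+\sqrt{\lambda^-}\big).
\end{equation}
With the first choice of $F$, this says $|\sqrt{\lambda^+}-\sqrt{\lambda^-}|\le\eps$. So \eqref{eq:chain1} holds for $\sigma$ and for every intermediate configuration. Summing \eqref{eq:onestep} over the steps, with the second choice of $F$, then gives \eqref{eq:chain2}.

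\emph{Step 3: heavy blocks.} For $i\ne j$, let $E_{ij}=\{j\in H^{U_i}(\xi\cap U_i)\}$. This event depends only on $\xi\cap U_i$, and $\sum_j\one_{E_{ij}}\le k/\vt$. We need to bound
\[
T_1=\sum_{i\ne j}\PP(A_i\cap E_{ij}\cap A_j),\qquad T_2=\sum_{i\ne j}p_i\,\PP(E_{ij}\cap A_j).
\]
To do so we exchange the roles of the two blocks and condition on an exceedance in $U_j$.

Fix such an exceedance $\xx$. Put $S=S(\xx)$ and $D_i=A_i\cap E_{ij}$. Let $\sigma'\subset S$ be admissible with at most $k$ points. Use \eqref{eq:eta} for the at most $3k/\vt$ indices in $H^S(\xx)\cup H^S(\sigma')\cup\bar H^S$, and \eqref{eq:chain1} for the others. This gives
\[
\sum_{i\ne j}\PP^{S,\xx}(D_i)\le2\sum_{i\ne j}\PP^{S,\sigma'}(D_i)+8k^2\eps^2+3k\eta/\vt .
\]
Average over $\sigma'=\xi\cap S$ on the event $\{\xi(S)\le k\}$, which has probability at least $1/2$. The first term on the right is then at most $4\sum_{i\ne j}\PP(D_i)$. Integrating against $\nu_j$ and summing over $j$, we find
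\[
T_1\le4p\sum_{i\ne j}\PP(A_i\cap E_{ij})+\lambda\big(8k^2\eps^2+3k\eta/\vt\big)\le\lambda\big(8k^2\eps^2+7k\eta/\vt\big).
\]

Next, \eqref{eq:localtv} gives $\PP^{S,\xx}(E_{ij})\le\PP(E_{ij})+\delta^S_{U_i}(\xx)+\bar\delta^S_{U_i}$. The last two terms have sum at most $2k$ over $i\neq j$. Hence
\[
T_2\le\lambda pk/\vt+2\lambda pk\le3\lambda k\eta/\vt .
\]

\emph{Step 4: conclusion.} Write $Y_{>i}=(Y_j)_{j>i}$. Making the coordinates independent one at a time, we bound the distance in the proposition by
\[
\sum_i\E\,\dtv\big(\cL(Y_{>i}\mid Y_i),\cL(Y_{>i})\big).
\]
The contribution of $A_i^c$ to the $i$th term equals $\PP(A_i)\,\dtv(\cL(Y_{>i}\mid A_i),\cL(Y_{>i}))$. By convexity, it is at most the contribution of $A_i$. Let $\sigma=\xi\cap U_i$, and let $\sigma'$ be an independent copy of $\sigma$. By convexity again, the distance is at most $2\sum_i\Delta_i$, where
\[
\Delta_i=\E\Big[\one_{A_i}(\sigma)\ \dtv\big(\PP^{U_i,\sigma}(Y_{>i}\in\cdot),\ \PP^{U_i,\sigma'}(Y_{>i}\in\cdot)\big)\Big].
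\]

The event $\{\#\sigma'>k\}$ contributes at most $2^{-k}$ to $\Delta_i$. Outside this event, let $H=H^{U_i}(\sigma)\cup H^{U_i}(\sigma')\cup\bar H^{U_i}$. The distance inside $\Delta_i$ is at most \eqref{eq:chain2}, with $J=\{j>i\}\setminus H$, plus
\begin{equation}\label{eq:heavy}
\sum_{j\in H}\big(\PP^{U_i,\sigma}(A_j)+\PP^{U_i,\sigma'}(A_j)\big).
\end{equation}
By Jensen's inequality, \eqref{eq:chain2} contributes at most $p_i(4k\eps\sqrt\lambda+8k^2\eps^2)$ to $\Delta_i$. We split \eqref{eq:heavy} into three parts.
\begin{itemize}
\item The terms $\PP^{U_i,\sigma}(A_j)$ with $j\in H^{U_i}(\sigma')\cup\bar H^{U_i}$ contribute at most $2kp_i\eta/\vt$, by independence and \eqref{eq:eta}.
\item The terms $\PP^{U_i,\sigma'}(A_j)$ with $j\in H^{U_i}(\sigma)\cup\bar H^{U_i}$ contribute at most $2kp_ip/\vt$, by independence.
\item The remaining terms, summed over $i$, contribute at most $T_1+T_2$.
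\end{itemize}
Altogether,
\[
\sum_i\Delta_i\le N2^{-k}+\lambda\big(4k\eps\sqrt\lambda+16k^2\eps^2+14k\eta/\vt\big).
\]
Since $\eta/\vt=\eta^{1/3}$ and $\eps^2\le10k^2(q+\eta)^{2/3}$, the proposition follows.
\end{proof}

\section{Process approximation for stabilizing statistics}\label{sec:main}

From now on, $\xi$ is a stationary determinantal process or the Ginibre process. Positive constants $c,C$ depend only on the law of $\xi$ unless stated otherwise. Let $W_n=[-n^{1/d}/2,n^{1/d}/2)^d$.

For each $n$, we are given $m,r\ge1$, a translation-invariant set $\cC$ of tuples of at most $m$ points, and measurable translation-covariant maps $\xx\mapsto z(\xx)$ and $\xx\mapsto S(\xx)$ with
\[
\xx\subset S(\xx)\subset B_r(z(\xx)).
\]
All of these may depend on $n$. Let $\Xi_n$ be the point process of exceedances $\xx$ with $z(\xx)\in W_n$, and let $\lambda_n$ be their mean number.

This is a general form of \eqref{eq:intro}. For nearest-neighbor distances, $S(\xx)$ is a ball. For a Delaunay cell it is the circumball, and for a Voronoi cell it is the Voronoi flower. More generally, suppose $g_n(\yy,\omega)$ depends only on $\omega\cap B_r(z(\yy))$ and this ball contains $\yy$. Take the ball as $S$, and append to $\yy$ its remaining points in lexicographic order. Exceedances that need more than $m$ points, or a radius larger than $r$, can be discarded. The cost in total variation is at most their mean number.

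Put $\Lambda(r)=\|(1-K_{B_r})^{-1}\|$. Our only assumption is
\begin{equation}\label{eq:S}\tag{\textbf{S}}
\big(r\,\Lambda(r)\log n\big)^m\le n^{1/(200d)} .
\end{equation}
By the next lemma, for every stationary determinantal process \eqref{eq:S} holds as soon as $m(r+\log\log n)\le c\log n$.

\begin{lem}\label{lem:unc}
\begin{itemize}
\item[(a)] For a stationary determinantal process and $r\ge1$, we have $\Lambda(r)\le e^{Cr}$. For the Ginibre process, $\Lambda(r)=e^{r^2}$.
\item[(b)] Let $\#\xx<m$ and $\delta=\min(1,\operatorname{dist}(y,\xx))$. Then $K^\xx(y,y)\ge(c\delta/m^2)^{2m}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use Kovrijkine's form of the Logvinenko--Sereda theorem \cite{K01}. It states that if $\psi$ is supported in a cube of side $b$, and $E$ fills at least half of every cube of side $a$, then
\[
\int_E|\hat\psi|^2\ge e^{-C_d(1+ab)}\|\psi\|_2^2 .
\]
The set $\{f>1/2\}$ has volume at most $2\gamma$, so $E=\{f\le1/2\}$ qualifies with $a^d=4\gamma$. For $\psi$ supported in $B_r$ we get
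\[
\langle\psi,(1-K)\psi\rangle=\int(1-f)|\hat\psi|^2\ge e^{-Cr}\|\psi\|_2^2 .
\]
For the Ginibre process, the eigenfunctions of $K_{B_r}$ are $x^je^{-|x|^2/2}$, and the largest eigenvalue is $1-e^{-r^2}$.

(b) We may assume $y=o$ and that $\xx$ is not empty. In the stationary case, $K^\xx(o,o)$ is the minimum of $\int f|P|^2$ over all functions
\[
P(t)=1+\sum_ac_ae^{2\pi i\langle x_a,t\rangle}.
\]
A union bound on the sphere gives a unit vector $u$ with $|\langle x_a,u\rangle|\ge c\delta/m$ for all $a$. Choose $b,c_1>0$ so that $E=\{f\ge c_1\}\cap B_b$ has positive volume. By Fubini's theorem there is $c_2>0$, independent of $u$, with the following property: the lines parallel to $u$ that meet $E$ in length at least $c_2$ have $(d-1)$-dimensional measure at least $c_2$.

On such a line, $P(s)=1+\sum_ac_a'e^{i\omega_as}$ with real $\omega_a$ and $|\omega_a|\ge c\delta/m$. Replacing $P(s)$ by $\frac12(P(s)+P(s+\pi/|\omega_a|))$ removes the $a$th term and keeps the constant term. Hence $\sup_I|P|\ge1$ for every interval $I$ of length at least $\sum_a\pi/|\omega_a|$. We can choose such an $I$ that contains the chord of $B_b$ and has $|I|\le Cm^2/\delta$.

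Nazarov's version of Tur\'an's lemma \cite{N94} states that an exponential sum with at most $m$ real frequencies satisfies
\[
\sup_I|P|\le(A|I|/|F|)^{m-1}\sup_F|P|
\]
for every measurable $F\subset I$, with an absolute constant $A$. Therefore $|P|\ge(c\delta/m^2)^{m-1}$ on $I$ outside a set of length $c_2/2$. Integrating $f|P|^2$ over $E$ proves the claim.

For the Ginibre process, $\pi K^\xx(o,o)$ is the supremum of $|h(0)|^2/\|h\|^2$ over entire functions $h$ vanishing on $\xx$. Here $\|\cdot\|$ is the Fock norm, in which the functions $x^j/\sqrt{j!}$ are orthonormal. Take $h(x)=\prod_a(x-x_a)$. Then $\|h\|\le\prod_a(\sqrt m+|x_a|)$, and the claim follows.
\end{proof}

\subsection{Compound Poisson approximation}
Say that two exceedances \emph{overlap} if their sets $S(\xx)$ intersect. The \emph{clusters} of $\Xi_n$ are the connected components of this relation. They form a point process $\Phi_n$ on the space of finite sets of tuples.

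\begin{thm}\label{th:main}
Let $\xi$ be a stationary determinantal process on $\R^d$, $d\ge1$, or the Ginibre process. If $n\ge16$ and \eqref{eq:S} holds, then
\[
\dtv\big(\cL(\Phi_n),\ \Po(\E\Phi_n)\big)\le C(1+\lambda_n)^2\,n^{-1/(200dm)} .
\]
In particular, $\Xi_n$ is within this distance of the Poisson cluster process with cluster intensity $\E\Phi_n$. The constant $C$ depends only on the law of $\xi$.
\end{thm}

\begin{proof}
We may assume $\lambda_n\le n^{1/4}$. Put $\epsilon=n^{-1/m}$ and $a=1/(200d)$. By \eqref{eq:S}, each of $r$, $m$ and $\log n$ is at most $\epsilon^{-a}$, and $\Lambda(r)^{2m}\le n^{1/100}$.

Partition $W_n$ into $N$ congruent half-open cubes $U_i$ of side $s\in[\epsilon^{-2a},2\epsilon^{-2a}]$. Call an exceedance of $\Xi_n$ \emph{bad} if $S(\xx)$ is not contained in one cube. By stationarity, the mean number of bad exceedances is at most $2d\lambda_nr/s\le C\lambda_n\epsilon^a$.

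We apply Proposition \ref{pr:dec} to the other exceedances, with $W=W_n$ and $\Lambda=\Lambda(r)$. The condition $\|K_W\|<1$ holds by Lemma \ref{lem:unc}(a). Take $k=m+\lceil6\gamma s^d+3\log n\rceil$. Then
\[
k\le C\epsilon^{-1/100},\qquad N2^{-k}\le1/n,\qquad\Lambda^{2m}p\le\Lambda^{2m}\lambda_ns^d/n\le Cn^{-1/2}.
\]

It remains to bound $q$. Consider first the exceedances $\xx$ of $\xi\cup y$ that contain $y$ and satisfy $K^{\xx\setminus y}(y,y)\ge n^{-1/2}$. Their mean number is an integral, over the other coordinates of $\xx$, of
\[
\one_\cC(\xx)\,\rho(\xx\setminus y)\det\big(1-K^{\xx\setminus y}_{S(\xx)}\big)\le n^{1/2}\,\nu(\xx),
\]
summed over the length of $\xx$ and the position of $y$ in it. The inequality follows from (D4). The corresponding sum of integrals of $\nu(\xx)$ is the intensity at $y$ of the points of all exceedances of $\xi$. By stationarity it is at most $m\lambda_n/n$.

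If instead $K^{\xx\setminus y}(y,y)<n^{-1/2}$, Lemma \ref{lem:unc}(b) gives $\min(1,\operatorname{dist}(y,\xi))\le Cm^2\epsilon^{1/4}$. This event has probability at most $Cm^2\epsilon^{1/4}$. Thus
\[
q\le m\lambda_nn^{-1/2}+Cm^2\epsilon^{1/4}\le C\epsilon^{1/5}.
\]
Since $\frac1{15}-\frac4{100}>a$, Proposition \ref{pr:dec} shows that $(Y_i)$ is within distance $C(1+\lambda_n)^2\epsilon^a$ of an independent family with the same marginals.

Let $\Phi'=\sum_i\one\{Y_i\ne\emptyset\}\delta_{Y_i}$. For an independent family, replacing each term of this sum by a Poisson process with the same intensity costs at most $\sum_ip_i^2\le p\lambda_n$. Therefore
\[
\dtv\big(\cL(\Phi'),\Po(\E\Phi')\big)\le C(1+\lambda_n)^2\epsilon^a .
\]

Finally we compare $\Phi'$ with $\Phi_n$. A cluster that is not an atom of $\Phi'$ either contains a bad exceedance, or lies in a set $Y_i$ that has a member not overlapping it. A nonempty $Y_i$ that is not a cluster either contains two non-overlapping exceedances or meets a bad one. Each bad exceedance meets at most $3^d$ cubes. By \eqref{eq:pair}, the mean number of non-overlapping pairs in a common cube is at most $\Lambda^{2m}p\lambda_n$. Hence $\E\|\Phi_n-\Phi'\|\le C\lambda_n\epsilon^a$. This bounds both $\PP(\Phi_n\ne\Phi')$ and $\|\E\Phi_n-\E\Phi'\|$, and the theorem follows.
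\end{proof}

\begin{cor}\label{cor:del}
Let $\xi$ be a stationary determinantal process on $\R^d$, $d\ge2$. Let $\mathcal A_n$ be any measurable translation-invariant set of simplices. Consider the Delaunay cells of $\xi$ that belong to $\mathcal A_n$ and have circumcenter in $W_n$, and let $\lambda_n$ be their mean number. These cells are within total variation distance
\[
C(1+\lambda_n)^2\,n^{-1/(200d(d+1))}
\]
of a Poisson cluster process.
\end{cor}

\begin{proof}
Almost surely $\xi$ is in general position, because it has correlation functions. Its convex hull is $\R^d$ by \eqref{eq:void}. Represent a cell by its lexicographically ordered vertices, and let $S(\xx)$ be its circumball. By \eqref{eq:void} and the spherical Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW08}, the cells of circumradius larger than $r$ have intensity at most
\[
C\int_r^\infty R^{d^2-1}e^{-\gamma|B_R|}\,\dd R .
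\]
This is at most $n^{-2}$ for $r=C(\log n)^{1/d}$, and we discard these cells. Since $d\ge2$, Lemma \ref{lem:unc}(a) shows that \eqref{eq:S} holds with $m=d+1$ for large $n$. Now apply Theorem \ref{th:main}.
\end{proof}

\subsection{Poisson approximation}

\begin{cor}\label{cor:poi}
In the setting of Theorem \ref{th:main}, let $\beta_n$ be the mean number of exceedances that overlap another one. Then
\[
\dtv\big(\cL(\Xi_n),\Po(\E\Xi_n)\big)\le2\beta_n+C(1+\lambda_n)^2\,n^{-1/(200dm)} .
\]
\end{cor}

\begin{proof}
Restrict $\Phi_n$ to the clusters of size one and apply Theorem \ref{th:main}. The restriction differs from $\Xi_n$ with probability at most $\beta_n$, and the two intensity measures differ by $\beta_n$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Maximum nearest-neighbor distances}
Let $\xi$ be a stationary determinantal process on $\R^d$ with $d\ge2$. Let $M_n^{(j)}$ be the $j$th largest nearest-neighbor distance among the points of $\xi\cap W_n$.

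\subsubsection{The threshold}
The points whose nearest neighbor is farther than $r$ have intensity $G(r)=\gamma\det(1-K^o_{B_r})$. This function is continuous and positive, and $G(r)\le\gamma e^{1-\gamma|B_r|}$. Fix $\tau>0$. For large $n$ we can choose $r_n=r_n(\tau)$ with $nG(r_n)=\tau$. Then $r_n\to\infty$ and $r_n=O((\log n)^{1/d})$.

\subsubsection{Poisson approximation}

\begin{thm}\label{th:nn}
The points of $\xi\cap W_n$ whose nearest-neighbor distance exceeds $r_n$ are within total variation distance $o(1)$ of a Poisson process on $W_n$ of intensity $\tau/n$. In particular,
\[
\PP\big(M_n^{(j)}\le r_n\big)\to\sum_{i<j}e^{-\tau}\frac{\tau^i}{i!}.
\]
Suppose in addition that $\|f\|_\infty<1$. Put $\kappa=-\int\log(1-f)$ and $b_n=\kappa|B_{r_n(1)}|$. Then $b_n\sim\log n$, and $\kappa|B_{M_n^{(1)}}|-b_n$ converges in law to the standard Gumbel distribution.
\end{thm}

\begin{proof}
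Take $m=1$, $r=r_n$ and $S(x)=B_r(x)$. Condition \eqref{eq:S} holds for large $n$. Two overlapping exceedances $x,y$ satisfy $r<\|x-y\|\le2r$. So $B_r(y)$ contains a ball of radius $r/2$ disjoint from $B_r(x)$. By (D1), \eqref{eq:addpts} and \eqref{eq:void}, their joint intensity is at most $\gamma\Lambda(r)G(r)e^{2-\gamma|B_{r/2}|}$. Hence
\[
\beta_n\le C\tau r^de^{Cr-cr^d}\to0,
\]
and Corollary \ref{cor:poi} gives the first assertion.

Now assume $\|f\|_\infty<1$. Write $K_x=K(\cdot,x)$ and define
\[
h_D(x)=\gamma+\langle K_x,(1-K_D)^{-1}K_x\rangle_{L^2(D)}=\gamma+\sup_{\psi\in L^2(D)}\big(2\operatorname{Re}\langle K_x,\psi\rangle-\langle\psi,(1-K)\psi\rangle\big).
\]
This quantity is bounded uniformly in $D$ and $x$, and it increases with $D$. By the rank-one determinant formula, $G(r)=h_{B_r}(o)\det(1-K_{B_r})$. The first factor has a positive finite limit as $r\to\infty$.

Take the Schur complement of $B_r$ in a slightly larger ball. It shows that the derivative of $-\log\det(1-K_{B_r})$ with respect to the volume $|B_r|$ is the average of $h_{B_r}(ru)$ over unit vectors $u$. Now $h_{B_r}(ru)=h_{B_r-ru}(o)$, and the balls $B_r-ru$ increase with $r$. So the derivative increases to a finite limit.

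To identify the limit, note that $K(\cdot,o)\in L^2$. Hence the squared Hilbert--Schmidt norm of $\one_{B_r}K\one_{B_r^c}$ is $o(|B_r|)$, which gives $\tr(K_{B_r}^j)/|B_r|\to\int f^j$ for each $j$. Expanding the logarithm, we obtain Szeg\H o's formula $-\log\det(1-K_{B_r})\sim\kappa|B_r|$. So the limit of the derivative is $\kappa$.

It follows that $b_n\sim\log n$, and that $nG(r)\to e^{-t}$ when $\kappa|B_r|=b_n+t$. The first assertion and monotonicity in $r$ now give the Gumbel limit.
\end{proof}

\subsection{Smallest angles in the Delaunay tessellation}
Let $\xi$ be the Ginibre process, or a planar stationary determinantal process with $\int\|t\|^2f(t)\,\dd t<\infty$.

\subsubsection{The threshold}
For a unit vector $u$, the limits
\[
c(u)=\lim_{t\downarrow0}t^{-2}\rho(o,tu)>0,\qquad K^{(u)}=\lim_{t\downarrow0}K^{\{o,tu\}}
\]
exist, the second in trace norm. Moreover $\rho(o,x)\le C\|x\|^2$.

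To see this in the stationary case, write $K$ as the Gram kernel of the vectors $e_x=\sqrt f\,e^{2\pi i\langle x,\cdot\rangle}$ in $L^2$. The kernel $K^{\{o,tu\}}$ is obtained by projecting out $e_o$ and $(e_{tu}-e_o)/t$. The latter converges to $2\pi i\langle u,\cdot\rangle\sqrt f$, which is linearly independent of $e_o$. For the Ginibre process, $c(u)=\pi^{-2}$, and $K^{(u)}$ is obtained by replacing $e^{x\bar y}$ with $e^{x\bar y}-1-x\bar y$.

Let $D_s^\pm(u)=B_s(\pm su^\perp)$ be the two discs of radius $s$ tangent to $u$ at the origin. With $\dd u$ denoting arc length, put
\begin{align*}
I_1&=\int_{\mathbb S^1}c(u)\int_0^\infty s^3\det\big(1-K^{(u)}_{D_s^+(u)}\big)\,\dd s\,\dd u,\\
I_2&=\int_{\mathbb S^1}c(u)\int_0^\infty s^3\det\big(1-K^{(u)}_{D_s^+(u)\cup D_s^-(u)}\big)\,\dd s\,\dd u .
\end{align*}
By Lemma \ref{lem:unc}(a), (D1) and \eqref{eq:void}, we have $0<I_2<I_1<\infty$. Fix $v>0$ and put $v_n=vn^{-1/4}$. For Poisson input the corresponding scale is $n^{-1/2}$ \cite{CO23}.

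\subsubsection{Compound Poisson approximation}

\begin{thm}\label{th:angles}
Consider the Delaunay triangles with circumcenter in $W_n$ and smallest angle less than $v_n$. Their circumcenters, multiplied by $n^{-1/2}$, converge in distribution to $\mathsf{CP}(\pi_1,\pi_2,0,\dots)$, where
\[
\pi_1=16v^4(I_1-I_2)\,\mathsf{Leb}_{W_1},\qquad\pi_2=8v^4I_2\,\mathsf{Leb}_{W_1}.
\]
In particular, the probability that all angles are at least $v_n$ tends to $\exp(-8v^4(2I_1-I_2))$. The extremal index, that is, the reciprocal of the mean cluster size, is
\[
\theta=1-\frac{I_2}{2I_1}\in\Big(\frac12,1\Big).
\]
\end{thm}

\begin{proof}
Let $r=(\log n)^{1/4}$. A triangle with circumradius $R$ and smallest angle $\alpha$ has shortest edge $2R\sin\alpha$ and area at most $CR^2\alpha$. By (D1), its vertices satisfy $\rho(\xx)\le CR^2\alpha^2$. The Blaschke--Petkantschin formula and \eqref{eq:void} bound the intensity of Delaunay triangles with $\alpha<v_n$ and $R>r$ by
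\[
C\int_0^{v_n}\alpha^3\,\dd\alpha\int_r^\infty R^5e^{-\gamma\pi R^2}\,\dd R=o(1/n).
\]
We discard these triangles. The others are exceedances with $m=3$ and $S(\xx)$ the circumdisc, and \eqref{eq:S} holds for large $n$. By Theorem \ref{th:main}, it suffices to show that $\lambda_n$ is bounded and to find the limiting intensity of clusters of each size.

Call a pair of points of $\xi$ \emph{short} if their distance is at most $\ell=2rv_n$. The shortest edge of an exceedance is a short pair, and a pair is an edge of at most two triangles. Call a short pair \emph{isolated} if no other short pair has a point within distance $4r$ of it. By (D1), the short pairs that are not isolated have intensity $O(\ell^6+r^2\ell^8)=o(1/n)$. Exceedances with a common shortest edge overlap. If two exceedances with different shortest edges overlap, neither edge is isolated. So, up to intensity $o(1/n)$, a cluster consists of the one or two exceedances whose shortest edge is a given isolated short pair.

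Let $\{x,y\}$ be an isolated short pair at distance $t$. Let $D^\pm$ be the two discs of radius $s=t/(2\sin v_n)$ with $x$ and $y$ on their boundary. We claim that, almost surely, $D^+$ contains no further point of $\xi$ if and only if there is a Delaunay triangle $xyw$ on the side of $D^+$ whose angle at $w$ is less than $v_n$.

If $D^+$ is empty, then $xy$ is a Delaunay edge and $w\notin D^+$. The inscribed angle theorem gives the bound on the angle. Conversely, the circumdisc of such a triangle contains the major segment of $D^+$. The minor segment lies within distance $t$ of $x$, so it is empty by isolation. This proves the claim. Isolation also shows that $xy$ is the shortest edge of the triangle.

Up to $o(1/n)$, the intensity of clusters of size two is therefore
\[
\frac12\int_{\mathbb S^1}\int_0^\ell t\,\rho(o,tu)\det\big(1-K^{\{o,tu\}}_{D^+\cup D^-}\big)\,\dd t\,\dd u .
\]
The intensity of exceedances is given by the same integral, with the determinant replaced by the sum of those for $D^+$ and $D^-$. Substitute $t=2s\sin v_n$. For fixed $s$, the discs $D^\pm$ converge to $D_s^\pm(u)$, and \eqref{eq:void} provides an integrable majorant. After multiplication by $n$, the two intensities converge to $8v^4I_2$ and $16v^4I_1$. For the second limit we used $K^{(-u)}=K^{(u)}$ and $D_s^+(-u)=D_s^-(u)$.

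Hence $\lambda_n\to16v^4I_1$. The mean numbers of clusters of sizes one and two tend to $16v^4(I_1-I_2)$ and $8v^4I_2$, and that of larger clusters tends to zero. Clusters within distance $O(r)$ of $\partial W_n$ are negligible. By stationarity the others are uniformly located, and their diameter $O(r)$ vanishes after rescaling. Theorem \ref{th:main} completes the proof.
\end{proof}

\end{document}
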